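\documentclass[11pt, twoside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}
\numberwithin{equation}{section}

\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mfG}{\mathfrak{G}}
\newcommand{\mbW}{\mathbf{W}}
\newcommand{\mbX}{\mathbf{X}}
\newcommand{\mbbP}{\mathbb{P}}
\newcommand{\mbbN}{\mathbb{N}}
\newcommand{\msfP}{\mathsf{P}}
\newcommand{\rng}{\mathrm{rng}}
\newcommand{\qr}{\mathrm{qr}}
\newcommand{\pa}{\mathrm{par}}
\newcommand{\anc}{\mathrm{anc}}

\title[A short proof of almost sure quantifier elimination]
{A short proof of almost sure quantifier elimination for conditional probability logic and lifted Bayesian networks}
\author{Claude}
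\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Koponen proved that if a random finite structure is generated by a lifted Bayesian network with noncritical aggregation formulas, then every noncritical formula of conditional probability logic (CPL) is equivalent to a quantifier-free formula, except with exponentially small probability. We prove this theorem in full in about two pages, from Hoeffding's inequality alone. If the network is quantifier-free, then the size of a definable set is approximated by a polynomial in the size of the domain, and a quantifier is eliminated by reading off leading coefficients. In general, the network produces the same structure as a quantifier-free network when both are run on the same random numbers, again except with exponentially small probability. The convergence law for CPL and an approximation in total variation follow at once.
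\end{abstract}

\maketitle

\section{Introduction}

\noindent
{\em Conditional probability logic} (CPL) adds to first-order logic a quantifier that compares two relative frequencies. It can say, for instance, that the proportion of smokers among the friends of $x$ exceeds the proportion of smokers in the whole population by at least $1/10$. A {\em lifted Bayesian network} generates a random structure on $\{1, \ldots, n\}$ one relation at a time. The probability that a tuple enters the next relation depends on which CPL-formulas it satisfies in the relations already generated. Both notions are due to Koponen \cite{Kop20}. Her main result \cite[Theorem~3.14]{Kop20} says that, as long as the numerical thresholds in the formulas avoid finitely many ``critical'' values, every CPL-formula is equivalent to a quantifier-free formula with probability at least $1 - e^{-cn}$. We give a short proof of this result, which is Theorem~\ref{main} below.

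The original proof carries a five-part induction hypothesis through the layers of the network and takes eighteen lemmas and two propositions. Much of its length has two sources. First, each layer is studied conditionally on a set of typical structures for the earlier layers, so probabilities of types are known only approximately and the errors must be passed on. Second, the elimination of a comparison of frequencies is split into many cases, according to the dimensions of the types involved.

Our proof has one lemma and two propositions, and neither difficulty arises in it.
\begin{enumerate}
\item We first consider only {\em quantifier-free} networks. For these, the probability of a type does not depend on $n$, and the number of one-point extensions of a tuple to a given type is exactly binomial. All relations are handled at once (Lemma~\ref{counting}).
\item The size of a set defined without quantifiers is then approximated by a polynomial in $n$. An existential quantifier asks whether this polynomial is nonzero, and a relative frequency is close to a quotient of two coefficients. This replaces the case analysis (Proposition~\ref{qf case}).
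\item An arbitrary network is {\em coupled} with a quantifier-free one so that the two random structures are equal, except with exponentially small probability. Only this equality is carried through the layers (Proposition~\ref{coupling}).
\end{enumerate}
The only result that we use without proof is Hoeffding's inequality, which takes the place of the Chernoff bound in \cite{Kop20}.

What is new here is the arrangement of the argument, and its ingredients have a history. Eliminating quantifiers through extension properties of types goes back to the zero-one law of Glebskii et al.\ \cite{Gleb} and Fagin \cite{Fag}. Keisler and Lotfallah \cite{KL} treated probability quantifiers over independent relations, and Jaeger \cite{Jae98} proved a convergence law for relational Bayesian networks. Counting extensions of a type one element at a time, grading types by dimension, and replacing the formulas of a network by quantifier-free ones are all taken from \cite{Kop20}. Koponen and Weitk\"amper later obtained elimination results for real-valued logics \cite{KW1, KW2}. The article \cite{KW2} also treats a fragment of CPL without first-order quantifiers, over more general networks. In \cite{KW3} they isolate the step from concentration of frequencies to elimination, with the concentration as a hypothesis.

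Generating a relational model from independent noise by deterministic rules is a standard device; see Cozman and Mau\'a \cite{CM} and, for uniform variables in the style of Aldous and Hoover, Jaeger and Schulte \cite{JS20}. The closest use of it that we know is by Weitk\"amper \cite{Wei21}, who reduces probabilistic logic programs asymptotically to quantifier-free ones by applying classical quantifier elimination to the noise. There the resulting formulas may mention the noise, which is not allowed here. That quantifier-free networks give probabilities independent of $n$ is known as projectivity \cite{JS18, Wei24}, and the conditional independence behind Lemma~\ref{counting} has a counterpart in \cite{Wei21}.

Section~\ref{preliminaries} fixes notation. Section~\ref{results} gives the definitions and states the main theorem with two companions, and Section~\ref{proofs} contains all the proofs. We end with two remarks on the scope of the argument.

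\section{Preliminaries}\label{preliminaries}

\noindent
Throughout, $\sigma$ is a finite, possibly empty, set of relation symbols of positive arity. Equalities and the true formula $\top$ count as atomic formulas. We write $[n] = \{1, \ldots, n\}$. A tuple $\bar{a}$ has length $|\bar{a}|$ and set of entries $\rng(\bar{a})$. Tuples of variables have no repetitions, $\bar{x}$ and $\bar{y}$ are disjoint, and any tuple may be empty. For a formula $\theta(\bar{x}, \bar{y})$ and a structure $\mcA$ we put $\theta(\bar{a}, \mcA) = \{\bar{b} : \mcA \models \theta(\bar{a}, \bar{b})\}$. The notation $u = (1 \pm \varepsilon)v$ means that $|u - v| \leq \varepsilon v$.

\begin{defin}[\bf Types]
A {\em type} $p(\bar{x})$ is a maximal consistent set of atomic and negated atomic $\sigma$-formulas in the variables $\bar{x}$. We identify it with its conjunction. A tuple $\bar{a}$ {\em fits} $p$ if it satisfies the equalities and inequalities in $p$. The {\em dimension} $\dim_{\bar{y}}(p)$ of a type $p(\bar{x}, \bar{y})$ is $|\rng(\bar{b}) \setminus \rng(\bar{a})|$, where $(\bar{a}, \bar{b})$ is any tuple that fits $p$.
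\end{defin}

\noindent
There are finitely many types in $\bar{x}$, and exactly one if $\bar{x}$ is empty. Every tuple in a structure realizes exactly one type, which determines the quantifier-free formulas that the tuple satisfies.

\begin{defin}[\bf Overwhelming probability]
Events $E_n$, $n \in \mbbN^+$, hold {\em with overwhelming probability} (w.o.p.) if there is $c > 0$ such that $\Pr(E_n) \geq 1 - e^{-cn}$ for all sufficiently large $n$.
\end{defin}

\noindent
A failure probability of at most $Cn^k e^{-cn}$, with $C$ and $k$ constant, is enough for this. In particular, finitely many statements that hold w.o.p.\ hold simultaneously w.o.p.

\begin{lem}[\bf Hoeffding's inequality {\cite[Theorem~1]{Hoe}}]\label{hoeffding}
Let $Z$ count how many of $N \geq 1$ independent events, each of probability $\gamma$, occur. Then $\Pr(|Z - \gamma N| \geq t) \leq 2e^{-2t^2/N}$ for all $t > 0$.
\end{lem}

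\section{The logic, the networks and the main results}\label{results}

\noindent
The notions in this section come from \cite{Kop20}. Numbered references to that article are to its arXiv version of 18 August 2021.

\begin{defin}[\bf Conditional probability logic]
The formulas of $CPL(\sigma)$ are built from the atomic formulas by the usual connectives, by $\exists$, and by forming {\em comparisons}
\[
r + \| \psi \mid \theta \|_{\bar{y}} \geq \| \psi' \mid \theta' \|_{\bar{y}}
\qquad \text{and} \qquad
\| \psi \mid \theta \|_{\bar{y}} \geq \| \psi' \mid \theta' \|_{\bar{y}} + r.
\]
Here $\psi, \theta, \psi', \theta'$ are formulas and $r \geq 0$ is a real number, the {\em threshold}. A comparison is a quantifier which binds $\bar{y}$. In a finite structure $\mcA$, with the free variables interpreted by $\bar{a}$, the term $\| \psi \mid \theta \|_{\bar{y}}$ denotes the proportion
\[
|(\psi \wedge \theta)(\bar{a}, \mcA)| \, \big/ \, |\theta(\bar{a}, \mcA)|.
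\]
A comparison is true if and only if both denominators are nonzero and the inequality holds. The {\em quantifier rank} $\qr$ is defined as in first-order logic, with the rank of a comparison being $|\bar{y}|$ plus the largest rank of its four formulas.
\end{defin}

\begin{defin}[\bf Lifted Bayesian network]
A {\em (lifted Bayesian) network} $\mfG$ for $\sigma$ is a directed acyclic graph (DAG) on $\sigma$, together with the following data for each $R \in \sigma$, where $\pa(R)$ is the set of parents of $R$ and $|\bar{x}|$ is the arity of $R$:
\begin{itemize}
\item[(a)] {\em aggregation formulas} $\chi_{R,1}(\bar{x}), \ldots, \chi_{R,\nu_R}(\bar{x}) \in CPL(\pa(R))$ such that, in every finite structure, every tuple of length $|\bar{x}|$ satisfies exactly one of them;
\item[(b)] numbers $\mu_{R,1}, \ldots, \mu_{R,\nu_R} \in [0,1]$.
\end{itemize}
The network is {\em quantifier-free} if all its aggregation formulas are. Put $\mu_R(\bar{a}, \mcA) = \mu_{R,i}$ when $\mcA \models \chi_{R,i}(\bar{a})$. On the set $\mbW_n$ of $\sigma$-structures with domain $[n]$, the network induces the probability distribution
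\begin{equation}\label{product}
\mbbP_n(\mcA) \ = \ \prod_{R \in \sigma} \Big( \prod_{\bar{a} \in R^{\mcA}} \mu_R(\bar{a}, \mcA) \prod_{\bar{a} \notin R^{\mcA}} \big(1 - \mu_R(\bar{a}, \mcA)\big) \Big).
\end{equation}
\end{defin}

\noindent
If $\tau \subseteq \sigma$ contains the parents of all its members, then restricting the data to $\tau$ gives a {\em subnetwork}. It induces the distribution of the $\tau$-reduct, as the beginning of Section~\ref{proofs} shows. We write $\anc(R)$ for the set of proper ancestors of $R$, and $\mfG_R$ for the subnetwork on $\anc(R)$.

\begin{defin}[\bf Critical numbers and noncritical formulas]\label{critical}
For a type $p(\bar{x})$ and $n \geq |\bar{x}|$, let $\mbbP_n(p)$ be the probability that $\bar{a}$ realizes $p$, where $\bar{a}$ is a tuple from $[n]$ that fits $p$. By symmetry, the choice of $\bar{a}$ does not matter. For a set $X$ of types in $\bar{x}$ let
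\[
\msfP(X) = \lim_{n \to \infty} \sum_{p \in X} \mbbP_n(p)
\]
if the limit exists, and write $\msfP(p)$ for $\msfP(\{p\})$.
\begin{itemize}
\item[(i)] A number is {\em $m$-critical for $\mfG$} if it equals $\msfP(X)/\msfP(Y)$, where $X \subseteq Y$ are sets of types in one tuple of at most $m$ variables, both limits exist, and $\msfP(Y) > 0$.
\item[(ii)] A formula $\varphi(\bar{x})$ is {\em noncritical for $\mfG$} if no threshold in it is the difference of two numbers that are $(|\bar{x}| + \qr(\varphi))$-critical for $\mfG$.
\item[(iii)] The network $\mfG$ is {\em noncritical} if every $\chi_{R,i}$ is noncritical for $\mfG_R$.
\end{itemize}
\end{defin}

\begin{rem}[\bf Comparison with the original hypotheses]\label{comparison}
In \cite{Kop20} the numbers $\msfP(p)$ are constructed during the proof and identified as the limits above. The $m$-critical numbers of \cite[Definition~4.29]{Kop20} include $0$, $1$ and, by its clause~(a) with $\bar{x}$ empty, all the other quotients in~(i). So a formula that is noncritical in the sense of \cite[Definition~4.30]{Kop20} is noncritical in our sense.

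Moreover, a number that is $m$-critical for a subnetwork is $m$-critical for the whole network: replace each type in $X$ and $Y$ by all the $\sigma$-types that contain it. Hence the assumption in \cite{Kop20} that every $\chi_{R,i}$ is noncritical implies~(iii), whether it is read relative to all of $\mfG$ or relative to the layers that precede $R$. The next theorem therefore contains \cite[Theorem~3.14]{Kop20}.
\end{rem}

\begin{theor}[\bf Almost sure elimination of quantifiers]\label{main}
Let $\mfG$ be a noncritical network for $\sigma$ and let $\varphi(\bar{x}) \in CPL(\sigma)$ be noncritical for $\mfG$. Then there are a quantifier-free $\sigma$-formula $\varphi^*(\bar{x})$ and $c > 0$, depending only on $\varphi(\bar{x})$ and $\mfG$, such that for all sufficiently large $n$,
\[
\mbbP_n\big( \forall \bar{x} \, (\varphi(\bar{x}) \leftrightarrow \varphi^*(\bar{x})) \big) \ \geq \ 1 - e^{-cn}.
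\]
\end{theor}

\noindent
The proof also yields the following forms of \cite[Theorems~3.15 and~3.16]{Kop20}.

\begin{theor}[\bf Convergence]\label{convergence}
Let $\mfG$ and $\varphi(\bar{x})$ be as in Theorem~\ref{main}. There is $c > 0$ such that for every $\bar{a} \in (\mbbN^+)^{|\bar{x}|}$ we have $|\mbbP_n(\varphi(\bar{a})) - d| \leq e^{-cn}$ for all sufficiently large $n$, where $d$ is an $|\bar{x}|$-critical number that depends on $\bar{a}$ only through the equalities between its entries. If $\bar{x}$ is empty, then $d$ is $0$ or $1$.
\end{theor}

\begin{theor}[\bf Approximation by a quantifier-free network]\label{approximation}
For every noncritical network $\mfG$ there are $c > 0$ and a quantifier-free network $\mfG^*$, with the same numbers $\mu_{R,i}$ and with the transitive closure of the DAG of $\mfG$ as its DAG, such that the induced distributions satisfy $|\mbbP_n(\mbX) - \mbbP^*_n(\mbX)| \leq e^{-cn}$ for all sufficiently large $n$ and all $\mbX \subseteq \mbW_n$.
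\end{theor}

\begin{rem}[\bf The DAG may have to grow]
In \cite[Theorem~3.16]{Kop20} the network $\mfG^*$ is stated to have the same DAG as $\mfG$. This needs a small correction, which does not affect the main theorem. Take the DAG $Q \to E \to R$. Let $Q(x)$ have probability $1/2$. Let $E(x,y)$ have probability $1/2$ if $Q(x)$ holds, and $0$ otherwise. Let $R(x)$ have probability $1$ if $\exists y E(x,y)$ holds, and $0$ otherwise. Given $\neg E(1,1)$, the event $Q(1)$ has probability $1/3$, and it agrees with $R(1)$ with probability tending to~$1$. But under any quantifier-free network on the same DAG, $Q(1)$ and $R(1)$ are conditionally independent given $\neg E(1,1)$. So no such network gives the same limit probabilities to all quantifier-free formulas.
\end{rem}

\section{Proof of Theorems~\ref{main}, \ref{convergence} and~\ref{approximation}}\label{proofs}

\noindent
We run all networks for $\sigma$ on one source of randomness. For each $R \in \sigma$ and each tuple $\bar{a}$ of positive integers whose length is the arity of $R$, let $U_{R,\bar{a}}$ be uniformly distributed in $[0,1)$, all of these variables being independent. We call them {\em coins}. Given a network and a finite set $S \subset \mbbN^+$, define a structure $\mcA_S$ with domain $S$, treating parents before children, by
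\begin{equation}\label{rule}
\mcA_S \models R(\bar{a}) \quad \Longleftrightarrow \quad U_{R,\bar{a}} < \mu_R(\bar{a}, \mcA_S).
\end{equation}
The right-hand side involves only the parents of $R$, so there is exactly one such structure. Write $\mcA_n = \mcA_{[n]}$.

A given $\mcA \in \mbW_n$ equals $\mcA_n$ if and only if~(\ref{rule}) holds for all $R$ and $\bar{a}$ with $\mcA$ in place of $\mcA_S$. This is one condition on each coin, so its probability is the product~(\ref{product}). Thus $\mcA_n$ has distribution $\mbbP_n$. Note also that a subnetwork generates the corresponding reduct of $\mcA_n$.

If the network is quantifier-free, then $\mu_R(\bar{a}, \mcA)$ depends only on the parent relations restricted to $\rng(\bar{a})$. By induction along the DAG, it follows that
\begin{equation}\label{local}
\text{the substructure of $\mcA_T$ on a subset $S \subseteq T$ is $\mcA_S$.}
\end{equation}
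In particular $\mbbP_n(p)$ is then independent of $n$, so $\msfP(p)$ exists and equals $\mbbP_n(p)$. If $\msfP(p) = 0$, then with probability~$1$ no tuple in $\mcA_n$ realizes $p$.

\begin{lem}[\bf Counting extensions]\label{counting}
Suppose that the network is quantifier-free. Let $q(\bar{x}) \subseteq p(\bar{x}, \bar{y})$ be types with $\msfP(q) > 0$, and let $0 < \varepsilon < 1$. Then w.o.p.\ every realization $\bar{a}$ of $q$ in $\mcA_n$ satisfies
\[
|p(\bar{a}, \mcA_n)| \ = \ (1 \pm \varepsilon) \, \frac{\msfP(p)}{\msfP(q)} \, n^{\dim_{\bar{y}}(p)}.
\]
\end{lem}

\noindent
{\bf Proof.}
Let $\gamma = \msfP(p)/\msfP(q)$. We may assume that $\gamma > 0$, since otherwise both sides vanish with probability~$1$.

Suppose first that $\bar{y}$ is a single variable $y$. If $p$ contains an equality $y = x_i$, then $\bar{a}$ realizes $q$ exactly when $(\bar{a}, a_i)$ realizes $p$. So $|p(\bar{a}, \mcA_n)| = 1 = \gamma$ and the dimension is $0$, as required.

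Otherwise the dimension is $1$. Fix a tuple $\bar{a}$ from $[n]$ that fits $q$, and let $S = \rng(\bar{a})$. By~(\ref{local}), the event $E$ that $\bar{a}$ realizes $q$ depends only on the coins of tuples from $S$, and it specifies $\mcA_S$ completely. For $b \in [n] \setminus S$, let $C_b$ consist of the coins of those tuples from $S \cup \{b\}$ in which $b$ occurs. By~(\ref{rule}) and~(\ref{local}), $\mcA_S$ and $C_b$ together determine $\mcA_{S \cup \{b\}}$. So there is an event $F_b$, depending only on $C_b$, such that
\[
\mcA_n \models p(\bar{a}, b) \quad \Longleftrightarrow \quad \text{both $E$ and $F_b$ occur.}
\]
The events $E$ and $F_b$, for $b \in [n] \setminus S$, depend on pairwise disjoint sets of coins, so they are independent. Hence $\msfP(p) = \msfP(q)\Pr(F_b)$, that is, $\Pr(F_b) = \gamma$.

Let $Z$ be the number of events $F_b$ that occur. On $E$ we have $|p(\bar{a}, \mcA_n)| = Z$. For large $n$ we have $|S| \leq \varepsilon n/2$, so Lemma~\ref{hoeffding}, with $N = n - |S|$ and $t = \varepsilon\gamma n/2$, gives
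\[
\Pr\big( |Z - \gamma n| > \varepsilon \gamma n \big) \ \leq \ 2e^{-\varepsilon^2\gamma^2 n/2}.
\]
A union bound over the at most $n^{|\bar{x}|}$ tuples $\bar{a}$ settles the case of one variable.

For $\bar{y} = (y_1, \ldots, y_k)$, let $p_j$ be the restriction of $p$ to $\bar{x}, y_1, \ldots, y_j$. Then $q = p_0 \subseteq \dots \subseteq p_k = p$ and $\msfP(p_j) \geq \msfP(p) > 0$. Apply the case of one variable to each pair $p_{j-1} \subseteq p_j$, with an error $\eta$ so small that $(1-\eta)^k$ and $(1+\eta)^k$ are within $\varepsilon$ of $1$. Now count the tuples in $p(\bar{a}, \mcA_n)$ by choosing one entry at a time. The quotients $\msfP(p_j)/\msfP(p_{j-1})$ multiply to $\gamma$, and the dimensions $\dim_{y_j}(p_j)$ add up to $\dim_{\bar{y}}(p)$.
\hfill $\square$

\begin{prop}[\bf Elimination for quantifier-free networks]\label{qf case}
Suppose that the network is quantifier-free and that $\varphi(\bar{x})$ is noncritical for it. Then there is a quantifier-free $\varphi^*(\bar{x})$ such that w.o.p.\ $\mcA_n \models \forall \bar{x} \, (\varphi(\bar{x}) \leftrightarrow \varphi^*(\bar{x}))$.
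\end{prop}

\noindent
{\bf Proof.}
We use induction on $\varphi$. Passing to an immediate subformula, with any newly freed variables added to $\bar{x}$, does not increase $|\bar{x}| + \qr(\varphi)$, so it preserves noncriticality. Atomic formulas and connectives are now immediate. Suppose that $\varphi$ is an existential formula or a comparison, binding variables $\bar{y}$ which we may take to be disjoint from $\bar{x}$. By the induction hypothesis we may assume that the formulas in the scope of this quantifier are quantifier-free.

It suffices to show that, for each type $q(\bar{x})$ with $\msfP(q) > 0$,
\begin{equation}\label{dichotomy}
\text{either w.o.p.\ all realizations of $q$ satisfy $\varphi$, or w.o.p.\ none does.}
\end{equation}
Indeed, the remaining types are not realized, with probability~$1$. So we can then let $\varphi^*$ be the disjunction of the types for which the first alternative holds, or $\neg\top$ if there are none.

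Fix such a $q$. For a quantifier-free $\theta(\bar{x}, \bar{y})$, let $T_\theta$ be the set of types $p(\bar{x}, \bar{y})$ that contain $q$ and imply $\theta$, and define
\[
f_\theta(n) \ = \ \sum_{p \in T_\theta} \frac{\msfP(p)}{\msfP(q)} \, n^{\dim_{\bar{y}}(p)}.
\]
This is a polynomial with nonnegative coefficients. If $\bar{a}$ realizes $q$, then $\theta(\bar{a}, \mcA_n)$ is the disjoint union of the sets $p(\bar{a}, \mcA_n)$ with $p \in T_\theta$. So by Lemma~\ref{counting}, for each $0 < \varepsilon < 1$, w.o.p.
\begin{equation}\label{polynomial}
|\theta(\bar{a}, \mcA_n)| \ = \ (1 \pm \varepsilon) f_\theta(n) \quad \text{for all realizations $\bar{a}$ of $q$.}
\end{equation}
In particular, w.o.p.\ these sets are all empty if $f_\theta = 0$, and all nonempty if $f_\theta \neq 0$. This proves~(\ref{dichotomy}) when $\varphi$ is $\exists y \, \theta$. It also proves~(\ref{dichotomy}) when $\varphi$ compares $\| \psi \mid \theta \|_{\bar{y}}$ with $\| \psi' \mid \theta' \|_{\bar{y}}$ and $f_\theta$ or $f_{\theta'}$ is zero.

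There remains a comparison with $f_\theta, f_{\theta'} \neq 0$. Let $d$ be the degree of $f_\theta$, let $Y$ be the set of types of dimension $d$ in $T_\theta$, and let $X = Y \cap T_{\psi \wedge \theta}$. Since $T_{\psi \wedge \theta} \subseteq T_\theta$, the polynomial $f_{\psi \wedge \theta}$ has no term of degree above $d$. Comparing the coefficients of $n^d$ gives
\[
\lim_{n \to \infty} \frac{f_{\psi \wedge \theta}(n)}{f_\theta(n)} \ = \ \frac{\msfP(X)}{\msfP(Y)} \ =: \ \alpha,
\]
which is an $|\bar{x}\bar{y}|$-critical number. Apply~(\ref{polynomial}) to $\theta$ and $\psi \wedge \theta$ with $\varepsilon$ small. It follows that for each $\delta > 0$, w.o.p.\ the proportion $\| \psi \mid \theta \|_{\bar{y}}$ is defined and within $\delta$ of $\alpha$ at all realizations of $q$. The same holds for $\| \psi' \mid \theta' \|_{\bar{y}}$ and some $|\bar{x}\bar{y}|$-critical number $\alpha'$.

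The comparison says that the first proportion minus the second is at least $s$, where $s = -r$ or $s = r$ and $r$ is the threshold. Since $|\bar{x}\bar{y}| \leq |\bar{x}| + \qr(\varphi)$, noncriticality gives $\alpha - \alpha' \neq s$. Choose $\delta < |\alpha - \alpha' - s|/2$. Then w.o.p.\ all realizations of $q$ satisfy $\varphi$ if $\alpha - \alpha' > s$, and none does if $\alpha - \alpha' < s$.
\hfill $\square$

\medskip
\noindent
To pass to general networks we need one observation. If two networks for the same signature generate the same structure w.o.p., then their values $\mbbP_n(p)$ differ by a quantity that tends to $0$. So they have the same limits $\msfP(X)$, and hence {\em the same noncritical formulas}.

\begin{prop}[\bf Coupling]\label{coupling}
Let $\mfG$ be a noncritical network. There is a quantifier-free network $\mfG^*$, with the same numbers $\mu_{R,i}$ and with the transitive closure of the DAG of $\mfG$ as its DAG, such that the structures $\mcA_n$ and $\mcA^*_n$ generated by $\mfG$ and $\mfG^*$ from the same coins are equal w.o.p.
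\end{prop}

\noindent
{\bf Proof.}
We choose the aggregation formulas $\chi^*_{R,i}$ of $\mfG^*$, ancestors first, so that w.o.p.\ $R$ has the same interpretation in $\mcA_n$ and $\mcA^*_n$. Suppose that this has been done for all symbols in the possibly empty set $\anc(R)$. Then the quantifier-free network $\mfG^*_R$ is already defined, and w.o.p.\ it generates the same structure as $\mfG_R$. By the observation, each $\chi_{R,i}$ is noncritical for $\mfG^*_R$. So Proposition~\ref{qf case} gives quantifier-free $\anc(R)$-formulas $\xi_1, \ldots, \xi_{\nu_R}$ such that w.o.p.\ each $\xi_i$ is equivalent to $\chi_{R,i}$ in this common structure. Put
\[
\chi^*_{R,i} \ = \ \xi_i \wedge \bigwedge_{j < i} \neg\xi_j \quad \text{for } i < \nu_R,
\qquad
\chi^*_{R,\nu_R} \ = \ \bigwedge_{j < \nu_R} \neg\xi_j.
\]
These formulas partition the tuples of every structure, as aggregation formulas must. They are equivalent to the $\xi_i$ in any structure where the $\xi_i$ already form a partition. Thus w.o.p.\ the rule~(\ref{rule}) compares every coin $U_{R,\bar{a}}$ with the same number in both networks, and so produces the same relation $R$.
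\hfill $\square$

\medskip
\noindent
{\bf Proof of Theorem~\ref{main}.}
Take $\mfG^*$ from Proposition~\ref{coupling}. By the observation, $\varphi$ is noncritical for $\mfG^*$. Proposition~\ref{qf case} gives a quantifier-free $\varphi^*$ such that w.o.p.\ $\mcA^*_n \models \forall \bar{x} \, (\varphi \leftrightarrow \varphi^*)$. Since $\mcA_n = \mcA^*_n$ w.o.p., the same holds for $\mcA_n$, which has distribution $\mbbP_n$. The construction involves nothing but $\varphi(\bar{x})$ and $\mfG$.
\hfill $\square$

\medskip
\noindent
{\bf Proof of Theorems~\ref{convergence} and~\ref{approximation}.}
Theorem~\ref{approximation} holds because $|\mbbP_n(\mbX) - \mbbP^*_n(\mbX)| \leq \Pr(\mcA_n \neq \mcA^*_n)$. For Theorem~\ref{convergence}, let $Y$ be the set of types that $\bar{a}$ fits, and let $X$ be the set of those that imply $\varphi^*$. By the previous proof, $\mbbP_n(\varphi(\bar{a}))$ is within $e^{-cn}$ of $\mbbP^*_n(\varphi^*(\bar{a})) = \msfP(X)$ for large $n$, with $c > 0$ independent of $\bar{a}$. Since $\msfP(Y) = 1$, the number $d = \msfP(X)$ is $|\bar{x}|$-critical. If $\bar{x}$ is empty, then $Y$ has one element, so $d$ is $0$ or $1$.
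\hfill $\square$

\section{Concluding remarks}

\noindent
Noncriticality was used only to exclude the tie $\alpha - \alpha' = s$ at the end of the proof of Proposition~\ref{qf case}. The conclusions therefore hold whenever no tie occurs among the finitely many pairs $(\alpha, \alpha')$ that are actually met while processing the network and the formula. This admits comparisons with threshold $0$ whose two limits differ for every type $q$ of positive probability, although $0$ is always a difference of critical numbers. Some hypothesis of this kind is needed, since ties can destroy convergence already for independent relations \cite[Proposition~3.1]{KL}.

The coupling is exact because the probability of each relation takes only finitely many values: once a tuple satisfies the same aggregation formula in both networks, its coin is compared with the same number. When probabilities vary continuously with relative frequencies, as in \cite{KW2, Wei24}, the two numbers are in general only close, and the two structures need not be equal. It would be interesting to know whether a coupling that allows a small proportion of disagreeing tuples also shortens the proofs in that setting.

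\begin{thebibliography}{99}

\bibitem{CM} F. G. Cozman, D. D. Mau\'a, The finite model theory of Bayesian network specifications: descriptive complexity and zero/one laws, {\em International Journal of Approximate Reasoning} 110 (2019) 107--126.

\bibitem{Fag} R. Fagin, Probabilities on finite models, {\em The Journal of Symbolic Logic} 41 (1976) 50--58.

\bibitem{Gleb} Y. V. Glebskii, D. I. Kogan, M. I. Liogon'kii, V. A. Talanov, Range and degree of realizability of formulas in the restricted predicate calculus, {\em Cybernetics} 5 (1969) 142--154.

\bibitem{Hoe} W. Hoeffding, Probability inequalities for sums of bounded random variables, {\em Journal of the American Statistical Association} 58 (1963) 13--30.

\bibitem{Jae98} M. Jaeger, Convergence results for relational Bayesian networks, {\em Proceedings of the 13th IEEE Symposium on Logic in Computer Science} (1998).

\bibitem{JS18} M. Jaeger, O. Schulte, Inference, learning, and population size: projectivity for SRL models, arXiv:1807.00564 (2018).

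\bibitem{JS20} M. Jaeger, O. Schulte, A complete characterization of projectivity for statistical relational models, {\em Proceedings of the 29th International Joint Conference on Artificial Intelligence} (2020).

\bibitem{KL} H. J. Keisler, W. B. Lotfallah, Almost everywhere elimination of probability quantifiers, {\em The Journal of Symbolic Logic} 74 (2009) 1121--1142.

\bibitem{Kop20} V. Koponen, Conditional probability logic, lifted Bayesian networks, and almost sure quantifier elimination, {\em Theoretical Computer Science} 848 (2020) 1--27; arXiv:2004.01649.

\bibitem{KW1} V. Koponen, F. Weitk\"amper, Asymptotic elimination of partially continuous aggregation functions in directed graphical models, {\em Information and Computation} 293 (2023); arXiv:2106.10122.

\bibitem{KW2} V. Koponen, F. Weitk\"amper, On the relative asymptotic expressivity of inference frameworks, {\em Logical Methods in Computer Science} 20(4) (2024) 13:1--13:52.

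\bibitem{KW3} V. Koponen, F. Weitk\"amper, A general approach to asymptotic elimination of aggregation functions and generalized quantifiers, arXiv:2304.07865.

\bibitem{Wei21} F. Weitk\"amper, An asymptotic analysis of probabilistic logic programming, with implications for expressing projective families of distributions, {\em Theory and Practice of Logic Programming} 21 (2021); arXiv:2102.08777.

\bibitem{Wei24} F. Weitk\"amper, Probabilities of the third type: statistical relational learning and reasoning with relative frequencies, {\em Journal of Artificial Intelligence Research} 80 (2024) 1407--1436.

\end{thebibliography}

\end{document}
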